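\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\IP}{\mathbb P}
\newcommand{\cI}{\mathcal I}
\newcommand{\cV}{\mathcal V}
\newcommand{\capa}{\operatorname{cap}}

\begin{document}

\begin{center}
{\bf A PEIERLS ARGUMENT FOR THE VACANT SET OF\\ RANDOM INTERLACEMENTS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Sidoravicius and Sznitman proved that for every $d\ge3$ the vacant set of random
interlacements on $\Z^d$ percolates at small levels, and that it does so even
within a plane. We prove this theorem by a first moment computation, with no
recursion over scales, no sprinkling and no exponential moments. The idea is to
observe a blocking path only at its successive last exits from balls of radii
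$2,8,2,32,2,8,2,\dots$ The points so obtained spread out quadratically, yet there
are only exponentially many ways to place them.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

This note is concerned with random interlacements on $\Z^d$, $d\ge3$, the model
defined by Sznitman \cite{Sz10} to describe the local picture of a random walk on
a large torus or cylinder. Its purpose is to give a simpler proof of the theorem of
Sidoravicius and Sznitman \cite{SS09} that the vacant set percolates when the level
is small.

The interlacement $\cI^u$ at level $u>0$ is the set of sites visited by a Poisson
cloud of doubly infinite random walk trajectories, whose intensity is proportional
to $u$ (see Section 1). The vacant set is $\cV^u=\Z^d\setminus\cI^u$. Its law is
translation invariant, and is determined by
\begin{equation}\label{void}
\IP[K\subseteq\cV^u]=e^{-u\capa(K)},\quad\text{for finite }K\subseteq\Z^d .
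\end{equation}
Let $u_*$ be the supremum of the levels at which the origin has positive
probability of lying in an infinite component of $\cV^u$. It was shown in
\cite{Sz10} that $u_*<\infty$ for $d\ge3$ and that $u_*>0$ for $d\ge7$. Positivity
in all dimensions follows from Theorem 3.4 of \cite{SS09}, which states that for
$d\ge3$ and small $u>0$,
\begin{equation}\label{main}
\text{$\IP$-a.s., $\cV^u\cap\Z^2$ has an infinite connected component.}
\end{equation}
We prove (\ref{main}) in Theorem \ref{thm:main}, for a range of $u$ that does not
depend on $d$.

By duality, one has to rule out long $*$-paths in $\cI^u\cap\Z^2$. A union bound
over such paths fails, because one trajectory can cover many sites at little cost,
see Remark 1.1 of \cite{SS09}. The proof in \cite{SS09} overcomes this by
renormalization with sprinkling. The simplest proof we know of is that of R\'ath
\cite{Ra15}, who removed the sprinkling. Following Sznitman \cite{Sz12}, he embeds
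dyadic trees in a hierarchy of renormalized lattices. Inductions over the scales
count the embeddings and show that a long path meets square frames placed at the
leaves of one of them. He then proves that the leaves are spread out, dominates the
number of frames visited by a walk by a geometric variable, and applies the
exponential Chebyshev inequality to a compound Poisson sum. This scheme remains in
current use, see for instance \cite{CLN26}.

Our argument runs as follows. We cut the plane into cells of a fixed side $L$ and
follow the cells visited by a path. Starting at $x_0=0$, we let $x_k$ be the last
position of the path within distance $r_k$ of $x_{k-1}$, where
\begin{equation}\label{radii}
r_k=2\cdot4^{v(k)},\quad\text{and $2^{v(k)}$ is the largest power of $2$ dividing $k$.}
\end{equation}
The radii have a bounded geometric mean, so there are at most $64^m$ possible
sequences $x_1,\dots,x_m$. Each radius is more than twice the sum of those since
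the last larger one, and this forces $|x_i-x_j|\ge(i-j)^2/4$. Hitting probabilities
are therefore summable along the sequence, even when $d=3$. A first moment bound
then shows that $\cI^u$ meets the frames of all $m$ cells with probability at most
$128^{-m}$, if $L$ is large and $u$ small. Since $64<128$, the union bound
succeeds.

Several ingredients come from earlier work. The plan of testing a path on a sparse
set of low entropy is that of \cite{Sz12,Ra15}, and $v(k)+1$ is the height at which
the $k$-th and $(k+1)$-st leaves of a dyadic tree meet. The frames and Lemma
\ref{lem:frame} are essentially taken from \cite{Ra15}; the gain of a logarithm
from line segments goes back to Section 3 of \cite{SS09}. Sampling a path at exits
from balls of a fixed radius is a classical device, see e.g.\ \cite{CI02}, and
Lemma \ref{lem:product} is in the spirit of the tree graph bounds of \cite{AN84}.
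The simplification lies in two replacements. One pass along the path with the
radii (\ref{radii}) replaces the renormalization, and the product bound of Lemma
\ref{lem:product} replaces the large deviation estimate.

Section 1 fixes notation and proves the two hitting estimates. Section 2, which is
deterministic, treats the sequences $(x_k)$. Section 3 combines the two.

The positive constants $c,c',c_0,c_1$ are absolute, unless a dependence on $d$ is
displayed. Only the unnumbered ones may change from line to line.

\section{Notation and two hitting estimates}

In this section we recall the model and the standard facts that we use. We then
bound the probability that $\cI^u$ meets several given sets, and the probability
that a walk hits a frame.

We write $|\cdot|$ for the $\ell^\infty$-norm and identify $\Z^2$ with
$\Z e_1+\Z e_2\subseteq\Z^d$. Connectedness refers to nearest neighbors. Two sites
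$z,z'$ are $*$-neighbors if $|z-z'|=1$, and a $*$-path is a finite sequence of
sites in which consecutive terms are $*$-neighbors. The exterior boundary of a
finite set $W\subseteq\Z^2$ consists of the nearest neighbors of $W$ in the
infinite component of $\Z^2\setminus W$. Planar duality will be used in the
following form, see e.g.\ Lemma 2 of \cite{Ti13}:
\begin{equation}\label{dual}
\text{the exterior boundary of a finite connected $W\subseteq\Z^2$ is $*$-connected.}
\end{equation}

Let $P_z$ be the law of simple random walk $(X_n)_{n\ge0}$ on $\Z^d$ started at
$z$, and $H_K=\inf\{n\ge0:X_n\in K\}$. The Green function
$g(z,z')=\sum_nP_z[X_n=z']$ satisfies, by Theorem 1.5.4 of \cite{La91},
\begin{equation}\label{green}
c(d)\,(1+|z-z'|)^{2-d}\le g(z,z')\le c'(d)\,(1+|z-z'|)^{2-d}.
\end{equation}
For finite $K$ and $z\in K$, put $e_K(z)=P_z[X_n\notin K\text{ for all }n\ge1]$.
The capacity of $K$ is $\capa(K)=\sum_{z\in K}e_K(z)$. It is at most the number of
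sites in $K$.

Theorem 1.1 of \cite{Sz10} constructs a $\sigma$-finite measure $\nu$ on doubly
infinite trajectories modulo time-shift, tending to infinity in both time
directions, such that for every finite $K$,
\begin{equation}\label{nu}
\begin{array}{l}
\text{under $\nu$, the trajectories that visit $K$, followed from their}\\
\text{first entrance in $K$, are distributed as $\sum_{z\in K}e_K(z)P_z$.}
\end{array}
\end{equation}
By definition, $\cI^u$ is the union of the ranges of the points of a Poisson
process with intensity $u\nu$. We need one property of Poisson processes, see
Chapter 4 of \cite{LP17}: for measurable sets $A_1,\dots,A_s$ of finite intensity,
not necessarily disjoint,
\begin{equation}\label{mecke}
\begin{array}{l}
\text{the expected number of $s$-tuples of distinct points of the process}\\
\text{in $A_1\times\dots\times A_s$ equals $u\nu(A_1)\cdots u\nu(A_s)$.}
\end{array}
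\end{equation}

The first estimate expresses that a set is reached either by a new trajectory or
from one of the other sets.

\begin{lemma}\label{lem:product}
Let $K_1,\dots,K_m$ be disjoint finite non-empty subsets of $\Z^d$. For
$1\le i,j\le m$, put $h_{0j}=u\capa(K_j)$ and
$h_{ij}=\max_{z\in K_i}P_z[H_{K_j}<\infty]$. Then
\begin{equation}\label{product}
\IP[\cI^u\text{ meets each of }K_1,\dots,K_m]\le
\prod_{j=1}^m\ \sum_{0\le i\le m,\ i\ne j}h_{ij}.
\end{equation}
\end{lemma}

\begin{proof}
Say that a trajectory follows a list $(j_1,\dots,j_k)$ of distinct indices if it
visits $K_{j_1},\dots,K_{j_k}$, with first entrances in this order. By (\ref{nu})
with $K=K_{j_1}$ and the strong Markov property, the trajectories following this
list have intensity at most $h_{0j_1}h_{j_1j_2}\cdots h_{j_{k-1}j_k}$.

On the event in (\ref{product}), assign each $j$ to some trajectory visiting
$K_j$. This partitions $\{1,\dots,m\}$ into lists that are followed by distinct
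trajectories. A partition into lists is determined by the map $p$ that sends each
index to its predecessor in its list, or to $0$ if it comes first. By
(\ref{mecke}), a given partition is followed by distinct trajectories with
probability at most $\prod_jh_{p(j)j}$. Summing over all maps $p$ with $p(j)\ne j$
for every $j$ gives (\ref{product}).
\end{proof}

Given an integer $L\ge2$, we tile $\Z^2$ by the cells
$C_x=Lx+\{0,\dots,L-1\}^2$, $x\in\Z^2$. The frame $F_x$ is the set of sites of
$C_x$ that have a $*$-neighbor in $\Z^2\setminus C_x$. It is a nearest neighbor
cycle of $4(L-1)$ sites.

\begin{lemma}\label{lem:frame} $(d\ge3)$
For $x,y\in\Z^2$ with $|x-y|\ge2$ and $z\in F_x$,
\begin{equation}\label{frame}
P_z[H_{F_y}<\infty]\le\frac{c_0}{(|x-y|-1)\log L}\,.
\end{equation}
\end{lemma}

\begin{proof}
The first three coordinates of the walk, observed when they change, form a simple
random walk on $\Z^3$, which hits $F_y$ if $X$ does. So we may assume $d=3$. Let
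$G(z)=\sum_{z'\in F_y}g(z,z')$ be the expected number of visits to $F_y$ from $z$.
For $z\in F_x$, the sum has at most $4L$ terms, each with $|z-z'|\ge L(|x-y|-1)$,
so $G(z)\le c/(|x-y|-1)$ by (\ref{green}). For $z\in F_y$, going around the cycle
from $z$ gives $G(z)\ge c'(1+\frac12+\dots+\frac1L)\ge c'\log L$. The strong Markov
property yields $G(z)\ge P_z[H_{F_y}<\infty]\min_{F_y}G$, and (\ref{frame})
follows.
\end{proof}

\section{Skeletons of paths}

In this section we show that every long path contains a skeleton, and that
skeletons are few and sparse. We need two identities for the radii (\ref{radii}).
Exactly $2^{n-1-s}$ integers $0<k<2^n$ have $v(k)=s$, for $0\le s<n$, and exactly
$\lfloor m/2^s\rfloor$ integers $1\le k\le m$ have $v(k)\ge s$. Hence
\begin{equation}\label{sums}
\sum_{0<k<2^n}r_k=4^n-2^n,\qquad
\sum_{k=1}^m v(k)=\sum_{s\ge1}\lfloor m/2^s\rfloor\le m .
\end{equation}

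An {\it $m$-skeleton} is a sequence $x_0=0,x_1,\dots,x_m$ in $\Z^2$ such that
\begin{equation}\label{skel}
|x_k-x_{k-1}|=r_k\quad\text{and}\quad|x_j-x_{k-1}|\ge r_k,
\quad\text{for }1\le k\le j\le m .
\end{equation}

\begin{lemma}\label{lem:extract}
Let $y_0=0,y_1,\dots,y_T$ in $\Z^2$ satisfy $|y_{t+1}-y_t|\le1$ for $t<T$, and
$|y_T|>r_1+\dots+r_m$. Then there are times $t_1,\dots,t_m<T$ such that
$0,y_{t_1},\dots,y_{t_m}$ is an $m$-skeleton and $y_{t_k+1}\ne y_{t_k}$ for each
$k$.
\end{lemma}

\begin{proof}
Put $t_0=0$ and $x_0=0$. For $k=1,\dots,m$, let $t_k$ be the last time $t\le T$
with $|y_t-x_{k-1}|\le r_k$, and put $x_k=y_{t_k}$. Then $t_k\ge t_{k-1}$. Also
$t_k<T$, because $|x_k|\le r_1+\dots+r_k<|y_T|$. After time $t_k$ the sequence
stays at distance greater than $r_k$ from $x_{k-1}$. Since its steps have length at
most $1$, this gives both (\ref{skel}) and $y_{t_k+1}\ne y_{t_k}$.
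\end{proof}

\begin{lemma}\label{lem:skel}
There are at most $64^m$ $m$-skeletons, and each of them satisfies
\begin{equation}\label{sparse}
|x_j-x_i|\ge1+\tfrac14(j-i)^2,\quad\text{for }0\le i<j\le m .
\end{equation}
\end{lemma}

\begin{proof}
Given $x_{k-1}$, there are at most $8r_k=16\cdot4^{v(k)}$ choices for $x_k$. By
(\ref{sums}), the product of these numbers is at most $64^m$.

To prove (\ref{sparse}), choose $k\in(i,j]$ with $n=v(k)$ maximal. The numbers
$k\pm2^n$ are multiples of $2^{n+1}$, so they lie outside $(i,j]$. Thus
$k-2^n\le i<j<k+2^n$, and $j-i<2^{n+1}$. Since $v(k-l)=v(l)$ for $0<l<2^n$, we get
from (\ref{sums})
\[
|x_{k-1}-x_i|\le\sum_{0<l<2^n}r_{k-l}=\sum_{0<l<2^n}r_l\le4^n-1 .
\]
By (\ref{skel}), $|x_j-x_{k-1}|\ge2\cdot4^n$. Therefore
$|x_j-x_i|\ge4^n+1\ge1+\frac14(j-i)^2$.
\end{proof}

\section{Percolation in the plane for small $u$}

We now carry out the union bound over skeletons and deduce (\ref{main}). With $c_0$
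as in Lemma \ref{lem:frame}, we fix
\begin{equation}\label{choice}
\text{an integer $L\ge2$ with $\log L\ge2^{12}c_0$,}\quad\text{and}\quad
u_0=2^{-10}L^{-1}.
\end{equation}

\begin{theorem}\label{thm:decay} $(d\ge3)$
For $0<u\le u_0$ and $R\ge1$,
\begin{equation}\label{decay}
\IP[\text{a $*$-path in $\cI^u\cap\Z^2$ joins $0$ to a site of norm at least $R$}]
\le2e^{-c_1\sqrt R}.
\end{equation}
\end{theorem}

\begin{proof}
Let $n\ge1$ and $m=2^n-1$. Suppose that $z_0=0,\dots,z_T$ is a $*$-path in
$\cI^u\cap\Z^2$ with $|z_T|\ge4^nL$, and define $y_t$ by $z_t\in C_{y_t}$. Then
$|y_{t+1}-y_t|\le1$, and $|y_T|\ge4^n>r_1+\dots+r_m$ by (\ref{sums}). Lemma
\ref{lem:extract} provides an $m$-skeleton $(x_k)$ such that the path steps out of
each cell $C_{x_k}$, $1\le k\le m$. It can only do so from a site of the frame.
Hence $\cI^u$ meets each of $F_{x_1},\dots,F_{x_m}$.

Now fix an $m$-skeleton and apply Lemma \ref{lem:product} with $K_j=F_{x_j}$. These
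sets are disjoint by (\ref{sparse}). By (\ref{frame}), (\ref{sparse}) and
(\ref{choice}), each factor in (\ref{product}) is at most
\[
4Lu+\frac{4c_0}{\log L}\sum_{l\in\Z\setminus\{0\}}\frac1{l^2}
\le4Lu+\frac{16c_0}{\log L}\le\frac1{128}\,.
\]
Summing over skeletons, we find that for $R\ge4^nL$ the probability in
(\ref{decay}) is at most $64^m\,128^{-m}=2\cdot2^{-2^n}$. If $R\ge4L$, the largest
admissible $n$ satisfies $2^n\ge\frac12\sqrt{R/L}$, which gives (\ref{decay}) with
$c_1=\log2/(2\sqrt L)$. If $R<4L$, the right-hand side of (\ref{decay}) exceeds $1$.
\end{proof}

The theorem of Sidoravicius and Sznitman follows by the usual duality argument.

\begin{theorem}\label{thm:main} $(d\ge3)$
For $0<u\le u_0$, $\IP$-a.s., $\cV^u\cap\Z^2$ has an infinite connected component.
In particular $u_*\ge u_0>0$.
\end{theorem}

\begin{proof}
Suppose that all components of $\cV^u\cap\Z^2$ are finite, and let $M\ge1$. Let $W$
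be the component of the origin in $(\cV^u\cap\Z^2)\cup\{0,e_1,\dots,Me_1\}$. Then
$W$ is finite and its exterior boundary lies in $\cI^u$. This boundary contains the
site $ke_1$ just beyond the rightmost point of $W$ on the first axis, where $k>M$,
and likewise a site on the negative half of that axis. By (\ref{dual}), a $*$-path
in $\cI^u\cap\Z^2$ joins $ke_1$ to a site at distance at least $k$ from it.
Translation invariance and (\ref{decay}) give
\[
\IP[\text{all components of $\cV^u\cap\Z^2$ are finite}]
\le\sum_{k>M}2e^{-c_1\sqrt k},
\]
and the right-hand side tends to $0$ as $M\to\infty$.
\end{proof}

\begin{remark}\rm ~

\medskip\noindent
1) The bound (\ref{decay}) contains the polynomial decay (3.28) of \cite{SS09}. A
stretched exponential bound, with a smaller exponent, is also obtained in Section 5
of \cite{Ra15}. We have not tried to optimize $u_0$.

\medskip\noindent
2) Like the embeddings of \cite{Ra15}, skeletons also give $u_*<\infty$. Lemma
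\ref{lem:extract} and (\ref{sparse}) hold in $\Z^d$ with the same proofs, and there
are at most $\prod_k2d(3r_k)^{d-1}\le(2d\cdot24^{d-1})^m$ $m$-skeletons in $\Z^d$.
For $K=\{x_1,\dots,x_m\}$, (\ref{green}) and (\ref{sparse}) give
$\sum_{x\in K}g(x,y)\le c(d)$ for $y\in K$. Summing the last exit identity
$\sum_{y\in K}g(x,y)e_K(y)=1$ over $x\in K$ yields $\capa(K)\ge m/c(d)$. By
(\ref{void}), the origin lies in an infinite component of $\cV^u$ with probability
at most $(2d\cdot24^{d-1}e^{-u/c(d)})^m$ for every $m$. This probability therefore
vanishes for large $u$. \hfill$\square$
\end{remark}

\begin{thebibliography}{99}

\bibitem{AN84} M.~Aizenman and C.~M.~Newman. Tree graph inequalities and critical
behavior in percolation models. {\it J. Stat. Phys.} 36 (1984), 107--143.

\bibitem{CI02} M.~Campanino and D.~Ioffe. Ornstein--Zernike theory for the
Bernoulli bond percolation on $\Z^d$. {\it Ann. Probab.} 30 (2002), 652--682.

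\bibitem{CLN26} A.~Chiarini, Z.~Liu and M.~Nitzschner. Phase transition for
strongly correlated percolation models on supercritical Bernoulli clusters.
Preprint, arXiv:2609.08882.

\bibitem{LP17} G.~Last and M.~Penrose. {\it Lectures on the Poisson Process}.
Cambridge University Press, 2017.

\bibitem{La91} G.~F.~Lawler. {\it Intersections of Random Walks}. Birkh\"auser,
1991.

\bibitem{Ra15} B.~R\'ath. A short proof of the phase transition for the vacant set
of random interlacements. {\it Electron. Commun. Probab.} 20 (2015), no.~3;
arXiv:1407.8460.

\bibitem{SS09} V.~Sidoravicius and A.-S.~Sznitman. Percolation for the vacant set
of random interlacements. {\it Comm. Pure Appl. Math.} 62 (2009), 831--858;
arXiv:0808.3344.

\bibitem{Sz10} A.-S.~Sznitman. Vacant set of random interlacements and percolation.
{\it Ann. of Math.} 171 (2010), 2039--2087.

\bibitem{Sz12} A.-S.~Sznitman. Decoupling inequalities and interlacement
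percolation on $G\times\Z$. {\it Invent. Math.} 187 (2012), 645--706.

\bibitem{Ti13} \'A.~Tim\'ar. Boundary-connectivity via graph theory. {\it Proc.
Amer. Math. Soc.} 141 (2013), 475--480; arXiv:0711.1713.

\end{thebibliography}

\end{document}
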